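\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\newcommand\I{\mathscr I}
\newcommand\Ks{\mathscr K}
\newcommand\Rs{\mathscr R}
\newcommand\Wh{W_{\rm hom}}
\newcommand\Wl{W_{\rm lam}}
\newcommand\av[1]{\langle #1\rangle}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\diag{diag}

\title[The exact energy of a buckling laminate]{The exact energy of a buckling laminate through homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In finite elasticity the homogenized energy is an infimum over arbitrarily many periods. Predictions that a composite loses strong ellipticity, on the other hand, are made by following one branch of equilibria that is not known to be minimizing. Here we compute the homogenized energy exactly, before and after buckling, for the classical example: a laminate of two incompressible neo-Hookean, or generalized neo-Hookean, phases at a fixed finite contrast. In two dimensions we obtain the whole $\Gamma$-limit when the volume fractions are equal, or when the contrast exceeds a threshold whose dependence on the volume fractions is optimal. In three dimensions the formula holds on any bounded set of deformation gradients once the contrast is large enough.

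As a consequence, the unbuckled state is a global minimizer until strong ellipticity is lost. Beyond that point the layers fold into chevrons with an explicit angle, and the homogenized material is degenerate on an open set of deformations.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up, in finite elasticity, a question that {\sc M. Briane \& G. Francfort} settled in \cite{BF} for a linear two-dimensional model. When a cell computation says that homogenization destroys strong ellipticity, does that computation describe the actual limit of energy minimizers? In \cite{BF} the answer is shown to be positive for the laminate of \cite{Gu}, in which one phase has a negative bulk modulus, tuned to the shear modulus of the other. The linear theory used there was developed in \cite{GMT} in order to understand the buckling of ordinary hyperelastic composites. We return to that original problem, in dimension $d=2$ or $3$.

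Write points of $\R^d$ as $X=(x,y)\in\R^{d-1}\times\R$. Given volume fractions $\theta_1,\theta_2>0$ with $\theta_1+\theta_2=1$, the two phases are
\[
Z_1:=\{y:\dist(y,\Z)<\theta_1/2\},\qquad Z_2:=\R\setminus Z_1,
\]
and the stored energy is
\[
W(y,F):=\begin{cases}g_i(|F|^2),& y\in Z_i,\ \det F=1,\\ \infty,&\det F\ne1.\end{cases}
\]
We assume throughout that $g_i:[0,\infty)\to[0,\infty)$ is convex and $C^1$, with $0<\inf g_i'\le\sup g_i'<\infty$. The \emph{contrast} is
\[
K:=\inf g_1'/\sup g_2'.
\]
The main example is the neo-Hookean one, $g_i(s)=\mu_is$, for which $K=\mu_1/\mu_2$. Each phase is isotropic, polyconvex and uniformly strongly elliptic. On a bounded Lipschitz domain $\Om$ we consider, for $u\in L^2(\Om;\R^d)$,
\[
\I^\e(u):=\int_\Om W(y/\e,\nabla u)\,dX\quad\mbox{if }u\in H^1(\Om;\R^d),\qquad \I^\e(u):=\infty\quad\mbox{else}.
\]
Following \cite{Br,Mu}, the expected limit density is given by the multi-cell formula
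\begin{equation}\label{multi}
\Wh(F):=\inf_{k\in\mathbb N}\ \inf\Big\{\frac1{k^d}\int_{(0,k)^d}W(y,F+\nabla w)\,dX:\ w\in H^1_{\rm per}((0,k)^d;\R^d)\Big\}.
\end{equation}

Keeping only the fields $w$ that depend on $y$ alone produces the energy $\Wl$ of the unbuckled, or principal, solution. It is known since \cite{TM} that $\Wl$ loses strong ellipticity when the layers are compressed, and the layered example of \cite{Mu} shows that buckling can lower the energy. In \cite{GMT} the loss of ellipticity is identified with a bifurcation of infinite wavelength. To transfer that conclusion to $\Wh$, however, one has to assume that no competitor, however distant, does better before the bifurcation; see \cite[Section 5.2]{GMT}. An assumption of that type is justified in \cite{NS} near the rotations, where no ellipticity is lost. Explicit limits are also available when the stiff layers become rigid as $\e\to0$ \cite{CK}.

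As for the buckled regime, the bifurcated branches are studied in \cite{STW}, and it is proposed in \cite{AP} that the macroscopic response is the relaxation of the principal energy. {\sc J. Furer \& P. Ponte Casta\~neda} computed that relaxation for neo-Hookean laminates \cite{FP1,FP2}. We denote it by $W^0$. Relaxation only uses microstructures much coarser than the layers, so it only bounds $\Wh$ from above. For general composites such a bound can be strict \cite{BG}.

We prove the matching lower bound. Theorems \ref{thm.2d}, \ref{thm.3d} state that $\Wh=W^0$, and that $W^0$ is the density of the $\Gamma$-limit, under conditions on $\theta_1,\theta_2,K$ that involve no tuning. For instance, let $\mu_a,\mu_h$ be the arithmetic and harmonic means of two neo-Hookean moduli. If $d=2$ and either $\theta_1=1/2$ or $\theta_1^3\theta_2K$ exceeds a universal constant, then for \emph{every} $F$ with $\det F=1$,
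\[
\Wh(F)=\mu_h|Fe_2|^2+\mu_a\Lambda^2+\frac{\mu_a-\mu_h}{\Lambda^2},\qquad
\Lambda:=\max\Big\{|Fe_1|,\Big(1-\frac{\mu_h}{\mu_a}\Big)^{1/4}\Big\}.
\]
Theorem \ref{thm.sharp} shows that this is false when $K\ge2$ and $\theta_1^3\theta_2K$ is small. We are not aware of an earlier evaluation of \eqref{multi}, for strongly elliptic frame-indifferent phases at finite contrast, that goes through a buckling instability.

Section \ref{kr} collects the results that we use and the algebra of $W^0$. Section \ref{sec.main} states and proves the three theorems. Section \ref{concl} describes the minimizing microstructures and the degeneracy of the limit.

One observation drives the proof. After a change of unknown, in every optimal state the soft layers retrace the stiff ones backwards. We therefore compare an arbitrary deformation with the one obtained by folding each stiff layer onto the adjacent soft material. For the folded map the desired inequality is pointwise, up to a null Lagrangian. The error is paid for by the bending stiffness of the stiff layers, through the rigidity estimate of \cite{FJM}.

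\medskip
We use the following notation.
\begin{itemize}
\item[-] A matrix is written $F=(G|b)$, with $G\in\R^{d\times(d-1)}$ and $b=Fe_d$. Norms and inner products are the Frobenius ones, and $SL(d):=\{\det F=1\}$.
\item[-] $N(G)\in\R^d$ is defined by $\det(G|b)=N(G)\cdot b$ for all $b$. Thus $|N(G)|^2=\det G^TG$.
\item[-] For a periodic function $f$ on $\R^d$, $\av f$ is its mean, $\av f_i$ is its mean over $\R^{d-1}\times Z_i$, and $\|f\|:=\av{|f|^2}^{1/2}$.
\item[-] A pair of constants such as $\mu_1,\mu_2$ is identified with the function $\mu(y)$ equal to $\mu_i$ on $Z_i$.
\item[-] The letter $c$ denotes universal constants, and $c_F$ denotes constants that may depend on $F,\mu_i,\theta_i$.
\end{itemize}

\section{Known results}\label{kr}

We quote two theorems. The first goes back to \cite{Br,Mu}; for Borel integrands see \cite[Theorem 14.5]{BD}.

\begin{theorem}\label{thm.bm}
Let $f(y,F)$ be Borel and $1$-periodic in $y$, with $a|F|^2\le f\le a'(1+|F|^2)$ for some $a,a'>0$. Then $\int_\Om f(y/\e,\nabla u)\,dX$ $\Gamma$-converges on $H^1(\Om;\R^d)$, for the strong $L^2$ topology, to $\int_\Om f_{\rm hom}(\nabla u)\,dX$, where $f_{\rm hom}$ is the continuous function
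\[
f_{\rm hom}(F)=\lim_{k\to\infty}\inf\Big\{k^{-d}\int_{(0,k)^d}f(y,F+\nabla w)\,dX: w\in H^1_0((0,k)^d;\R^d)\Big\}.
\]
\end{theorem}

The second is \cite[Theorem 3.1]{FJM}.

\begin{theorem}\label{thm.fjm}
For a bounded Lipschitz domain $O\subset\R^d$ there is a constant $c_O$, unchanged by translations and dilations of $O$, such that for each $v\in H^1(O;\R^d)$ some $R\in SO(d)$ satisfies $\int_O|\nabla v-R|^2\le c_O\int_O\dist^2(\nabla v,SO(d))$.
\end{theorem}

We now define $W^0$. Let $F=(G|b)\in SL(d)$. For symmetric $C\ge G^TG$ we have $|b|^2\det C\ge1$, and we set
\begin{equation}\label{omega}
\omega(C,b):=\min\Big\{\sum_i\theta_i\,g_i\Big(\tr C+\frac1{\det C}+s_i^2\Big):\ \sum_i\theta_is_i=\Big(|b|^2-\frac1{\det C}\Big)^{1/2}\Big\}.
\end{equation}
In an unbuckled state the gradient in phase $i$ is $(G|b_i)$, and incompressibility fixes the component of $b_i$ along $N(G)$. The remaining components of $b_1,b_2$ are best taken parallel. Hence $\Wl(F)=\omega(G^TG,b)$. Put
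\begin{equation}\label{W0}
W^0(F):=\min_{C\ge G^TG}\omega(C,b),
\end{equation}
and $W^0:=\infty$ outside $SL(d)$. This has the form of Pipkin's relaxed membrane energy \cite{Pi}.

For neo-Hookean phases we write $W^0_\mu$ for $W^0$, and we set
\[
\mu_a:=\av\mu,\quad \mu_h:=\av{\mu^{-1}}^{-1},\quad \nu:=\frac{\mu_h}\mu,\quad
\gamma:=1-\frac{\mu_h}{\mu_a}=\frac{\theta_1\theta_2(\mu_1-\mu_2)^2}{\mu_a(\theta_2\mu_1+\theta_1\mu_2)}.
\]
The optimal $s_i$ in \eqref{omega} are then proportional to $\nu_i$, and
\[
\omega(C,b)=\mu_h|b|^2+\mu_a\,p(C),\qquad p(C):=\tr C+\gamma/\det C.
\]
Let $\lambda_1\ge\lambda_{d-1}$ be the singular values of $G$. Let $\hat C$ have the eigenvectors of $G^TG$ and the eigenvalues
\begin{equation}\label{Chat}
\hat c_1:=\max\{\lambda_1^2,\gamma^{1/d}\}\quad\mbox{and, if }d=3,\quad \hat c_2:=\max\{\lambda_2^2,(\gamma/\hat c_1)^{1/2}\}.
\end{equation}
Finally set $\alpha:=(\gamma/\det\hat C)^{1/2}$ and $A:=\alpha\,\hat C^{-1/2}$. The next lemma is the computation of \cite{FP1,FP2} in the form that we need.

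\begin{lemma}\label{lem.alg}
We have $A\le I$. With $S:=(I-A^2)^{1/2}$, every $(G'|b')\in SL(d)$ satisfies
\begin{equation}\label{minor}
W^0_\mu(G'|b')\ge\mu_h|b'|^2+\mu_a\big(|G'S|^2+d\alpha^2\big).
\end{equation}
Equality holds at $F$, where the minimum in \eqref{W0} is attained at $\hat C$.
\end{lemma}

\begin{proof}
By \eqref{Chat}, the eigenvalues $\gamma/(\hat c_i\det\hat C)$ of $A^2$ are at most $1$, and they equal $1$ whenever $\hat c_i>\lambda_i^2$. Hence $S^2\cdot\hat C=|GS|^2$. The function $p$ is convex and its gradient at $\hat C$ is $S^2$. So for $C\ge G'^TG'$,
\[
p(C)\ge p(\hat C)+S^2\cdot(C-\hat C)=S^2\cdot C+d\alpha^2\ge|G'S|^2+d\alpha^2,
\]
with equality if $G'=G$ and $C=\hat C$.
\end{proof}

For $d=2$ this is the formula in the introduction. For $d=3$,
\begin{equation}\label{form3}
W^0_\mu(F)=\mu_h|b|^2+\mu_a\begin{cases}\lambda_1^2+\lambda_2^2+\gamma(\lambda_1\lambda_2)^{-2},&\gamma\le\lambda_1^2\lambda_2^4,\\ \lambda_1^2+2\sqrt\gamma/\lambda_1,&\lambda_1^2\lambda_2^4\le\gamma\le\lambda_1^6,\\ 3\gamma^{1/3},&\lambda_1^6\le\gamma.\end{cases}
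\end{equation}

General phases reduce to neo-Hookean ones by the method of comparison media \cite{PC}.

\begin{lemma}\label{lem.comp}
For each $F\in SL(d)$ there are $\mu_i\in[\inf g_i',\sup g_i']$ and $r_i\in\R$ such that
\[
g_i(s)\ge\mu_is+r_i\quad\mbox{for all }s\ge0,\qquad W^0(F)=W^0_\mu(F)+\av r.
\]
\end{lemma}

\begin{proof}
At the neo-Hookean optimum, the arguments of $g_i$ in \eqref{omega} are
\[
J_i(\mu):=\tr\hat C+1/\det\hat C+\nu_i^2\big(|b|^2-1/\det\hat C\big).
\]
They are continuous in $(\mu_1,\mu_2)$. By Brouwer's theorem we can solve $\mu_i=g_i'(J_i(\mu))$, $i=1,2$. Let $\mu_is+r_i$ be the tangent to $g_i$ at $J_i(\mu)$. Then $W^0\ge W^0_\mu+\av r$ everywhere. Testing \eqref{omega}, \eqref{W0} with the neo-Hookean optimum gives equality at $F$.
\end{proof}

In view of \eqref{minor}, this proof also shows that $W^0$ agrees on $SL(d)$ with a convex function.

\section{The variational results}\label{sec.main}

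Set $\I^0(u):=\int_\Om W^0(\nabla u)\,dX$ on $H^1(\Om;\R^d)$ and $\I^0:=\infty$ elsewhere. All $\Gamma$-limits are taken for the strong topology of $L^2(\Om;\R^d)$. There are universal constants $\kappa^*,\kappa_*>0$ for which the following three theorems hold.

\begin{theorem}[\sf Two dimensions]\label{thm.2d}
Let $d=2$, and assume that
\[
\theta_1^3\theta_2K\ge\kappa^*\qquad\mbox{or}\qquad\theta_1=\theta_2=1/2.
\]
Then $\Wh=W^0$ on $SL(2)$, and $\I^\e$ $\Gamma$-converges to $\I^0$. Recovery sequences can be chosen with the boundary values of their target.
\end{theorem}

\begin{theorem}[\sf Three dimensions]\label{thm.3d}
Let $d=3$ and $m\ge2$, and assume that
\[
(\theta_1\theta_2)^3K\ge\kappa^*m^6.
\]
Then $\Wh(F)=W^0(F)$ for all $F\in SL(3)$ with $|F|\le m$. At every $u$ with $\det\nabla u=1$ and $|\nabla u|\le m$ a.e., the $\Gamma$-limit of $\I^\e$ exists and equals $\I^0(u)$. Recovery sequences can be chosen with the boundary values of $u$.
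\end{theorem}

\begin{theorem}[\sf Optimality]\label{thm.sharp}
Let $d=2$ and let the phases be neo-Hookean, with $K\ge2$ and $\theta_1^3\theta_2K\le\kappa_*$. Then $\Wh(F)<W^0(F)$ for $F=\diag(\gamma^{1/4},\gamma^{-1/4})$.
\end{theorem}

\begin{remark}
In Theorem \ref{thm.3d} the bound $m$ concerns the target only; the competitors are arbitrary $H^1$ maps. Since $\gamma\to1$ as $K\to\infty$, the value $m=2$ already reaches all three regimes of \eqref{form3}. We do not identify the limit at larger gradients, or at targets with $\det\nabla u\ne1$, which cavitation may make accessible when $d=3$.\hfill\P
\end{remark}

Subsections \ref{sub.fold}, \ref{sub.low} establish the lower bound. The theorems are proved in Subsections \ref{sub.proof}, \ref{sub.sharp}.

\subsection{A folding inequality}\label{sub.fold}

Fix a bounded Lipschitz map $\tilde N$ with $\tilde N(G)=N(G)$ for $|G|\le2$. The determinant of an $H^1$ map need not be integrable when $d=3$. The following substitute for its null Lagrangian property uses Lipschitz truncation, as in \cite{AF}.

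\begin{lemma}\label{lem.trunc}
Let $r\in H^1_{\rm loc}(\R^d;\R^d)$ be the sum of a linear function of $x$ alone and of a periodic map, with any lattice of periods. Then
\[
|\av{\tilde N(\nabla_xr)\cdot\partial_yr}|\le c\,\|\partial_yr\|\;\|1_{\{|\nabla_xr|>2\}}\nabla_xr\|.
\]
\end{lemma}

\begin{proof}
Let $f:=1_{\{|\nabla_xr|>2\}}|\nabla_xr|+|\partial_yr|$, and let $O$ be the set where the maximal function of $f$ exceeds $1$. Then $\av{1_O}\le c\|f\|^2$. The constant does not depend on the lattice: apply the maximal inequality on large boxes with bounded radii, then let the bound on the radii grow.

Almost everywhere outside $O$ we have $|\nabla_xr|\le2$, and the maximal function of $|\nabla r|$ is at most $3$. So $r$ is $c$-Lipschitz there. McShane's formula extends it to a $c$-Lipschitz map $\hat r$ with $\hat r-r$ periodic. (Take $\hat r=0$ if $O$ has full measure.) Since $\av{\partial_y\hat r}=0$, we have $\av{\det\nabla\hat r}=0$. Also $\det\nabla\hat r=\tilde N(\nabla_xr)\cdot\partial_yr$ a.e. outside $O$. Therefore
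\[
|\av{\tilde N(\nabla_xr)\cdot\partial_yr}|\le c\,\av{1_O(1+|\partial_yr|)}\le c\|f\|^2.
\]
Apply this to $r(x,sy)$ and optimize in $s>0$.
\end{proof}

Call $\{|y-j|<1/2\}$, $j\in\Z$, the $j$-th slab. For $y\in Z_2$ in that slab, set
\[
y^*:=j+\operatorname{sign}(y-j)\,\frac{\theta_1}{\theta_2}\Big(\frac12-|y-j|\Big),\qquad f^*(x,y):=f(x,y^*).
\]
The map $y\mapsto y^*$ folds the soft part of the slab onto its stiff part. It fixes the interfaces, sends both faces of the slab to the midplane $y=j$, and has slope $-\theta_1/\theta_2$. In particular $\av{f^*}_2=\av f_1$. Gradients of folded maps are taken slab by slab.

\begin{lemma}\label{lem.fold}
Let $v\in H^1_{\rm loc}(\R^d;\R^d)$ be the sum of a linear function of $x$ alone and of a map that is periodic in $x$ and has an integer period in $y$. Let $U:=\diag(1,\dots,1,\tau)$ with $\tau\in[1/2,2]$, and let $\Ks:=M_0+\rho\,SO(d)$ with $M_0\in\R^{d\times d}$, $\rho>0$. Put $z:=v-v^*$ in the soft phase and
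\[
D^2:=\av{\dist^2(\nabla v\,U^{-1},\Ks)}_1,\qquad E^2:=\theta_2\av{|\nabla z|^2}_2.
\]
Then
\[
\theta_2\av{|\nabla v|^2}_2\ge\theta_2\av{|\nabla(v^*)|^2}_2+\frac{E^2}2-\frac{c\,D^2}{\theta_1^2\theta_2}.
\]
\end{lemma}

\begin{proof}
Let $\Delta:=D/\theta_1\ge D$. We shall prove that, for all $L\ge1$,
\begin{equation}\label{cross}
\theta_2\,|\av{\nabla(v^*)\cdot\nabla z}_2|\le c\Big(\frac{L\Delta E}{\sqrt{\theta_2}}+\frac{E^2}L\Big).
\end{equation}
The lemma follows on expanding $|\nabla(v^*)+\nabla z|^2$, fixing a large $L$ and using Young's inequality.

A function of $x$ attached to each slab is viewed as a function on $\R^d$ that does not depend on $y$ within a slab. Let $z^\pm$ be the traces of $z$ at $y=j\pm1/2$, taken from inside the $j$-th slab, and let
\[
w:=z^+-z^-=v(\cdot,j+\tfrac12)-v(\cdot,j-\tfrac12).
\]
Since $z$ vanishes on the interfaces, $w$ is the integral of $\partial_yz$ across the soft part of the slab, and
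\begin{equation}\label{traces}
\av{|z|^2}_2^{1/2}+\|z^\pm\|+\|w\|\le c\sqrt{\theta_2}\,E.
\end{equation}

\medskip\noindent{\sf Step 1 -- Reduction to $\Ks=SO(d)$.}
The map $z$ is periodic in $x$, and $w$ sums to zero over a period in $j$. Hence $\av{\nabla z}_2=0$. Let $T$ be the periodic function with $T(0)=0$ and slopes $\tau$ in $Z_1$ and $-\tau\theta_1/\theta_2$ in $Z_2$. The map $v_0(x,y):=M_0(x,T(y))$ satisfies $v_0^*=v_0$. Its gradient is $M_0U$ in the stiff phase and is constant in the soft phase. Subtracting $v_0$ from $v$ therefore changes neither $z$ nor the left side of \eqref{cross}. So we may assume $M_0=0$ and, by homogeneity, $\rho=1$.

\medskip\noindent{\sf Step 2 -- Rigidity.}
Let $\varphi$ be an even mollifier supported in the unit ball of $\R^{d-1}$, and let $\varphi_s$ be its rescaling to radius $s$. On the $j$-th slab, let $(H|\beta)$ be the average of $\nabla v$ over $|y-j|<\theta_1/2$, convolved with $\varphi_{\tau\theta_1}$.

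Apply Theorem \ref{thm.fjm}, in the variables $(x,\tau y)$, on the cylinder $|x-x_0|<2\tau\theta_1$, $|y-j|<\theta_1/2$. It gives a rotation $R$ such that the mean of $|\nabla v-RU|^2$ on the cylinder is at most $c$ times that of $\dist^2(\nabla v\,U^{-1},SO(d))$. For $|x-x_0|<\tau\theta_1$, the same bound holds pointwise for $|(H|\beta)-RU|^2+\theta_1^2|\nabla_xH|^2$. Note that $RU=(R'|\tau N(R'))$ with $|R'|\le\sqrt2$. Averaging over $x_0$ and $j$ gives
\begin{equation}\label{rigid}
\av{|\nabla v-(H|\beta)|^2}_1^{1/2}+\|\beta-\tau\tilde N(H)\|+\|(|H|-\sqrt2)_+\|\le cD,\qquad\|\nabla_xH\|\le c\Delta.
\end{equation}

\medskip\noindent{\sf Step 3 -- Isolating the main term.}
For the derivatives in $x$, an integration by parts and \eqref{traces}, \eqref{rigid} give
\[
\theta_2|\av{\nabla_x(v^*)\cdot\nabla_xz}_2|=\theta_2|\av{(\nabla_xv-H)^*\cdot\nabla_xz}_2-\av{{\rm div}_xH\cdot z}_2|\le c\Delta E.
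\]
For the derivative in $y$, we use $\partial_y(v^*)=-(\theta_1/\theta_2)(\partial_yv)^*$ and replace $\partial_yv$ by $\tau\tilde N(H)$:
\[
\theta_2|\av{\partial_y(v^*)\cdot\partial_yz}_2|\le\frac{cDE}{\sqrt{\theta_2}}+\frac{\tau\theta_1}{\theta_2}|\av{\tilde N(H)\cdot w}|.
\]
By \eqref{traces}, estimate \eqref{cross} will follow from
\begin{equation}\label{vol}
|\av{\tilde N(H)\cdot w}|\le c\,\delta\|w\|,\qquad\delta:=L\Delta+\sqrt{\theta_2}\,E/L.
\end{equation}

\medskip\noindent{\sf Step 4 -- The main term is almost a volume.}
Let $r$ equal $\varphi_L*v(\cdot,j+1/2)$ on each plane $y=j+1/2$, and let it be affine in $y$ on each slab. Then $r$ satisfies the hypothesis of Lemma \ref{lem.trunc}, and $\partial_yr=\varphi_L*w$.

Let $\bar v$ be the average of $v$ over $|y-j|<\theta_1/2$. Since $y-j$ has average zero, $e:=v(\cdot,j)-\bar v$ is the average of $-\int_j^y(\partial_yv-\beta)$. So $\|e\|\le cD$. On the $j$-th slab, $\nabla_xr$ is a convex combination of the two functions
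\[
\nabla_x\big(\varphi_L*v(\cdot,j\pm\tfrac12)\big)=\nabla\varphi_L*(z^\pm+e)+\varphi_L*\nabla_x\bar v.
\]
By \eqref{rigid}, $\|\nabla_x\bar v-H\|\le cD$ and $\|\varphi_L*H-H\|\le cL\Delta$. Together with \eqref{traces}, this gives $\|\nabla_xr-H\|\le c\delta$. Since $\sqrt2<2$, \eqref{rigid} then yields $\|1_{\{|\nabla_xr|>2\}}\nabla_xr\|\le c\delta$. Now write
\begin{multline*}
\av{\tilde N(H)\cdot w}=\av{(\tilde N(H)-\varphi_L*\tilde N(H))\cdot w}\\
+\av{(\tilde N(H)-\tilde N(\nabla_xr))\cdot\partial_yr}+\av{\tilde N(\nabla_xr)\cdot\partial_yr}.
\end{multline*}
In absolute value, the first term is at most $cL\Delta\|w\|$ and the second is at most $c\delta\|w\|$. Lemma \ref{lem.trunc} bounds the third by $c\delta\|w\|$. This proves \eqref{vol}.
\end{proof}

\subsection{The lower bound for neo-Hookean phases}\label{sub.low}

We allow the constraint to be violated at a finite cost, so that Theorem \ref{thm.bm} can be used afterwards.

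\begin{proposition}\label{prop}
Let the phases be neo-Hookean and let $F\in SL(d)$. Assume the hypotheses of Theorem \ref{thm.2d}, or those of Theorem \ref{thm.3d} with $|F|\le m$. If $u\in H^1_{\rm loc}(\R^d;\R^d)$ and $u-FX$ is $k\Z^d$-periodic for some $k\in\mathbb N$, then
\[
\av{\mu|\nabla u|^2}+c_F\,\Rs(u)\ge W^0_\mu(F),\qquad\Rs(u):=\av{(1+|\nabla u|^2)1_{\{\det\nabla u\ne1\}}}.
\]
\end{proposition}

\begin{proof}
If $\mu_1=\mu_2$ this is Jensen's inequality, so assume $\gamma>0$.

\medskip\noindent{\sf Step 1 -- A change of unknown.}
With $F=(G|b)$ and $\hat C,\alpha,A,S$ as in Lemma \ref{lem.alg}, set
\[
v(x,y):=\frac1\alpha\Big(u(Ax,y)-b\int_0^y\nu(s)\,ds\Big).
\]
Since $\av\nu=1$, the map $v$ has the periodicity required in Lemma \ref{lem.fold}. We have $\av{\partial_yu}=b$, and $\nabla_xu$ has mean $G$ on almost every plane $y={\rm const}$. Therefore
\begin{align*}
\av{\mu|\partial_yu|^2}&=\alpha^2\av{\mu|\partial_yv|^2}+\mu_h|b|^2,\\
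\av{\mu|\nabla_xu|^2}&=\alpha^2\av{\mu|\nabla_xv|^2}+\av{\mu|\nabla_xu\,S|^2}\ge\alpha^2\av{\mu|\nabla_xv|^2}+\mu_a|GS|^2.
\end{align*}
By Lemma \ref{lem.alg},
\begin{equation}\label{reduce}
\av{\mu|\nabla u|^2}-W^0_\mu(F)\ge\alpha^2\big(\av{\mu|\nabla v|^2}-d\mu_a\big).
\end{equation}

Define
\[
t:=\frac{1-\nu}{\sqrt\gamma},\qquad M:=\Big(\nabla_xv\,\Big|\,\frac{\partial_yv}t\Big),\qquad q:=1-N(\nabla_xu)\cdot b,\qquad\ell:=\frac{\nu q}{1-\nu},
\]
where $\nabla u$ is evaluated at $(Ax,y)$. Then $\av t=0$ and $\av{\mu t^2}=\mu_a$. The entries of $N$ are minors of order at most two, so $q$ has mean $1-\det F=0$ on almost every plane. Hence $\av\ell_1=\av\ell_2=0$. From $\det A=\alpha^d/\sqrt\gamma$ we get
\[
q=1-N(\nabla_xv)\cdot\hat b,\quad\mbox{where }\hat b:=(\det\hat C)^{1/2}\,b,
\]
and $\sqrt\gamma\det\nabla v=\det\nabla u-\nu+\nu q$. Call a point \emph{good} if $\det\nabla u=1$ there. Then
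\begin{equation}\label{constr}
\det M=1+\ell\quad\mbox{at good points.}
\end{equation}
The function
\[
h:=|M|^2-d-2\ell
\]
is bounded in absolute value by $c_F(1+|\nabla u|^2)$. So is $\dist^2(M,\Ks)$, for the sets $\Ks$ chosen below. Points that are not good thus contribute at most $c_F\Rs(u)$ to the means of these functions.

\medskip\noindent{\sf Step 2 -- The case $d=2$, $\theta_1=1/2$.}
Here $t_2=-t_1$, so $t^2=1$ and $|M|=|\nabla v|$. Hence $\av{\mu|\nabla v|^2}-2\mu_a=\av{\mu h}$. At good points $h=|M|^2-2\det M\ge0$, and \eqref{reduce} concludes. As in \cite{Gu,BF}, at equal volume fractions a null Lagrangian alone gives the sharp bound.

\medskip\noindent{\sf Step 3 -- Folding.}
In the remaining cases $\theta_1^3\theta_2K\ge\kappa^*\ge1$. So
\[
t_1^2=\frac{1+\theta_2/(\theta_1K)}{1+\theta_1/(\theta_2K)}\in[1/2,2],\qquad t_1>0,\qquad t_2=-\frac{\theta_1}{\theta_2}t_1.
\]
We apply Lemma \ref{lem.fold} with $\tau=t_1$, so that $D^2=\av{\dist^2(M,\Ks)}_1$. In the soft phase,
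\begin{equation}\label{MM}
\nabla(v^*)=M^*\diag(1,\dots,1,t_2),\qquad\nabla z=(M-M^*)\diag(1,\dots,1,t_2).
\end{equation}
Since $\av{\mu t^2}=\av\mu$, it follows that
\[
\theta_1\mu_1\av{|\nabla v|^2}_1+\theta_2\mu_2\av{|\nabla(v^*)|^2}_2=\mu_a\av{|M|^2}_1.
\]
Also $\mu_2/(\theta_1^2\theta_2)\le\theta_1\mu_1/\kappa^*\le\mu_a/\kappa^*$. Thus, for any choice of $\Ks$,
\begin{equation}\label{folded}
\av{\mu|\nabla v|^2}-d\mu_a\ge\mu_a\Big(\av h_1-\frac c{\kappa^*}D^2\Big)+\frac{\mu_2}2E^2.
\end{equation}
We shall deduce that, for $\kappa^*$ large and a suitable $\Ks$ independent of $u$,
\begin{equation}\label{final}
\av{\mu|\nabla v|^2}-d\mu_a\ge\frac{\mu_a}{10}D^2+\frac{\mu_2}4E^2-c_F\Rs(u).
\end{equation}
With \eqref{reduce}, this will complete the proof.

\medskip\noindent{\sf Step 4 -- Proof of \eqref{final} when $d=2$.}
Split matrices orthogonally into conformal and anticonformal parts, $M=M^++M^-$, so that $2\det M=|M^+|^2-|M^-|^2$. In the stiff phase $\ell=\ell_0-B\cdot M$, where $\ell_0:=\nu_1/(1-\nu_1)>0$ and $B$ is a constant matrix with zero second column. In particular $|B^+|=|B^-|$. At good stiff points $h=2|M^-|^2$, and \eqref{constr} reads
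\[
|M^++B^+|=\big(2+2\ell_0+|M^--B^-|^2\big)^{1/2}.
\]
The right side is a $1$-Lipschitz function of $M^-$. Call $\sqrt2\rho$ its value at $M^-=0$, and take $\Ks:=-B^++\rho\,SO(2)$. Then
\[
\dist^2(M,\Ks)=|M^-|^2+\big(|M^++B^+|-\sqrt2\rho\big)^2\le h.
\]
So $\av h_1\ge D^2-c_F\Rs(u)$, and \eqref{folded} gives \eqref{final}.

\medskip\noindent{\sf Step 5 -- Proof of \eqref{final} when $d=3$.}
Take $\Ks:=SO(3)$. By \eqref{Chat}, $|\hat b|\le m^3$. Hence
\[
\eta:=\frac{\nu_1(1+|\hat b|)}{1-\nu_1}=\frac{1+|\hat b|}{\theta_2(K-1)}\le\frac{4m^3}{\theta_2K},
\]
and the hypothesis of Theorem \ref{thm.3d} gives
\begin{equation}\label{eta}
\eta\le\frac4{\kappa^*},\qquad\frac{\mu_a\eta^2}{\theta_1^2\theta_2}\le\frac{16\mu_2}{\kappa^*}.
\end{equation}
We may assume $\eta\le1/20$. In the stiff phase, $|\ell|\le\eta(1+|M|^2)$.

Consider a good stiff point. If $|M|\ge3$, then $h\ge|M|^2/2\ge\dist^2(M,\Ks)/5$. If $|M|<3$, then $|\ell|\le1/2$, so $\det M>0$ and $\ell-\log(1+\ell)\le\ell^2$. In terms of the singular values $\sigma_i$ of $M$,
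\[
h\ge\sum_i(\sigma_i^2-1-2\log\sigma_i)-2\ell^2\ge\sum_i(\sigma_i-1)^2-2\ell^2=\dist^2(M,\Ks)-2\ell^2.
\]
Consequently
\begin{equation}\label{h3}
\av h_1\ge D^2/5-2\av{\ell^21_{\{|M|<3\}}}_1-c_F\Rs(u).
\end{equation}

The negative term is controlled by the incompressibility of the \emph{soft} phase. We claim that at a good soft point with $|M^*|<3$,
\[
|q^*|\le c(1+|\hat b|)\big(|M-M^*|+\dist(M^*,\Ks)\big).
\]
This is clear if $|M-M^*|\ge1$. Otherwise $|q-q^*|\le c|\hat b||M-M^*|$. Since $\nu_2>1$, \eqref{constr} also gives $|q|\le|\det M-1|\le c\dist(M,\Ks)$, and the claim follows.

Now $|t_2|\ge\theta_1/2$, so $|M-M^*|\le2|\nabla z|/\theta_1$ by \eqref{MM}. At soft points that are not good we simply use $|\ell^*|\le1/2$. Averaging over the soft phase yields
\[
\av{\ell^21_{\{|M|<3\}}}_1\le c\eta^2\Big(D^2+\frac{E^2}{\theta_1^2\theta_2}\Big)+c_F\Rs(u).
\]
Combined with \eqref{folded}, \eqref{eta} and \eqref{h3}, this gives \eqref{final} for $\kappa^*$ large.
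\end{proof}

\subsection{Proof of Theorems \ref{thm.2d} and \ref{thm.3d}}\label{sub.proof}\mbox{}

\medskip\noindent{\sf Step 1 -- The $\Gamma\mbox{-}\liminf$.}
For $n\in\mathbb N$ and $y\in Z_i$, set
\[
f^n(y,F):=g_i(|F|^2)+n(1+|F|^2)1_{\{\det F\ne1\}}\le W(y,F).
\]
Fix $F\in SL(d)$, with $|F|\le m$ if $d=3$. The moduli of Lemma \ref{lem.comp} satisfy $\mu_1/\mu_2\ge K$, so Proposition \ref{prop} applies to them. For $n\ge c_F$ it gives $\av{f^n(y,\nabla u)}\ge W^0(F)$ for every periodic competitor. Hence
\[
\Wh(F)\ge W^0(F)\qquad\mbox{and}\qquad\sup_nf^n_{\rm hom}(F)\ge W^0(F).
\]

Let $u^\e\to u$ in $L^2$ with $\I^\e(u^\e)$ bounded. Then $u^\e\rightharpoonup u$ in $H^1$. If $d=2$, the determinants converge as distributions, so $\det\nabla u=1$. If $d=3$, we assume that $u$ is as in Theorem \ref{thm.3d}. Theorem \ref{thm.bm} and monotone convergence give
\[
\liminf_{\e\to0}\I^\e(u^\e)\ge\sup_n\int_\Om f^n_{\rm hom}(\nabla u)\,dX\ge\I^0(u).
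\]

\medskip
The upper bound needs no condition on $K$ or $\theta_i$. We preserve the constraint by composing on the inside, as in \cite{CD}, with flows of divergence-free fields, as in \cite{MS}.

\medskip\noindent{\sf Step 2 -- Volume-preserving shears.}
Let $\mathbf n$ be a unit vector and $\xi\perp\mathbf n$. Let $\sigma$ be smooth and $1$-periodic with mean zero, and write $\sigma=\psi''$ with $\psi$ periodic. Let $\zeta$ be a smooth cut-off function supported in a ball. Put $a^\e(X):=\e^2\psi(X\cdot\mathbf n/\e)\zeta(X)$, and let $\Phi^\e$ be the time-one map of the divergence-free field
\[
(\mathbf n\cdot\nabla a^\e)\,\xi-(\xi\cdot\nabla a^\e)\,\mathbf n.
\]
This is a volume-preserving diffeomorphism, equal to the identity outside the ball. Along a trajectory, $X$ moves by $O(\e)$ and $X\cdot\mathbf n$ by $O(\e^2)$. The gradient of the field is therefore constant along the trajectory up to $O(\e)$. Since $(\xi\otimes\mathbf n)^2=0$, we get, uniformly in $X$,
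\begin{equation}\label{shear}
\Phi^\e(X)=X+O(\e),\qquad\nabla\Phi^\e(X)=I+\zeta(X)\sigma(X\cdot\mathbf n/\e)\,\xi\otimes\mathbf n+O(\e).
\end{equation}

\medskip\noindent{\sf Step 3 -- Successive laminations.}
On $SL(d)$ define, for $0\le j\le d-1$,
\[
V_j(F):=\min\{\omega(G^TG+P,b):P\ge0,\ \operatorname{rank}P\le j\}.
\]
These functions are continuous and have quadratic growth, with $V_0=\Wl$ and $V_{d-1}=W^0$. Write $V_j(s,F):=V_j(F)$ for $j\ge0$, and $V_{-1}(s,F):=W(s,F)$. We claim that, given $j\ge0$, $F$ and $\eta>0$, there are $\mathbf n,\xi,\sigma$ as in Step 2, with $\mathbf n=e_d$ if $j=0$, such that
\begin{equation}\label{lam}
\int_0^1V_{j-1}\big(s,F(I+\sigma(s)\,\xi\otimes\mathbf n)\big)\,ds<V_j(F)+\eta.
\end{equation}
It suffices to find a two-valued $\sigma$ and to mollify it.

If $j=0$, write $b=N(G)/|N(G)|^2+s_0F\xi$ with $\xi\perp e_d$, $|F\xi|=1$ and $s_0\ge0$. Take $\sigma:=s_i-s_0$ on $Z_i$, where the $s_i$ are optimal in \eqref{omega}.

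If $j\ge1$, write the optimal $P$ as $P'+p_0\,\mathbf n\otimes\mathbf n$, with $P'\ge0$ of rank at most $j-1$, $p_0\ge0$ and $\mathbf n\in\R^{d-1}\times\{0\}$. If $d=2$, take $\xi:=e_2$. If $d=3$, take $\xi\perp\mathbf n$ nonzero with $F\xi\perp F(e_3\times\mathbf n)$. Replacing $F$ by $F(I+\sigma\,\xi\otimes\mathbf n)$ then leaves $b$ unchanged and adds
\[
(2\sigma\,F\xi\cdot F\mathbf n+\sigma^2|F\xi|^2)\,\mathbf n\otimes\mathbf n
\]
to $G^TG$. The coefficient equals $p_0$ for two values $\sigma_-\le0\le\sigma_+$. Mixing them with mean zero proves \eqref{lam}.

\medskip\noindent{\sf Step 4 -- The $\Gamma\mbox{-}\limsup$.}
Let $u\in H^1(\Om;\R^d)$ with $\det\nabla u=1$. Let $\I^+$ be the $\Gamma\mbox{-}\limsup$ of the restrictions of $\I^\e$ to $u+H^1_0(\Om;\R^d)$. It is $L^2$-lower semicontinuous on that set. We prove by induction on $j\ge0$ that $\I^+(u)\le\int_\Om V_j(\nabla u)$ for every such $u$.

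At an $L^2$-Lebesgue point $X_0$ of $\nabla u$, use \eqref{lam} with $F=\nabla u(X_0)$. For every small ball $O$ centered at $X_0$, and for $0\le\zeta\le1$ close enough to $1_O$ in measure,
\[
\int_O\int_0^1V_{j-1}\big(s,\nabla u\,(I+\zeta\sigma(s)\,\xi\otimes\mathbf n)\big)\,ds\,dX\le\int_O(V_j(\nabla u)+2\eta)\,dX.
\]
By Vitali's theorem, choose finitely many disjoint such balls, outside of which $1+|\nabla u|^2$ has integral less than $\eta$. Perform Step 2 in each ball and set $u^\e:=u\circ\Phi^\e$.

Then $\det\nabla u^\e=1$ and $u^\e=u$ near $\partial\Om$. Since $\Phi^\e$ preserves measure, \eqref{shear} shows that $u^\e\to u$ and $\nabla u^\e-\nabla u\,\nabla\Phi^\e\to0$ in $L^2$. By continuity, quadratic growth and periodic averaging,
\[
\limsup_{\e\to0}\int_\Om V_{j-1}(y/\e,\nabla u^\e)\,dX\le\int_\Om V_j(\nabla u)\,dX+O(\eta).
\]
The left side is at least $\I^+(u)$. For $j=0$ this is the definition of $\I^+$. For $j\ge1$ it follows from the induction hypothesis applied to $u^\e$, and from lower semicontinuity. Letting $\eta\to0$ completes the induction, so $\I^+(u)\le\I^0(u)$.

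Finally, taking $\Om=(0,1)^d$, $u=FX$ and $\e=1/k$ gives $\Wh(F)\le W^0(F)$. Both theorems are proved.\qed

\subsection{Proof of Theorem \ref{thm.sharp}}\label{sub.sharp}

The competitors are the classical short-wave modes: interface waves and wrinkles of a thin stiff layer (see \cite{Bi,TM}). Let $\lambda:=\gamma^{1/4}$ and $F:=\diag(\lambda,1/\lambda)$, so that $W^0(F)=\mu_a|F|^2$. If $w$ is periodic and $\det(F+\nabla w)=1$, then $\lambda\av{\mu\,\partial_yw_2}=-\av{\mu\det\nabla w}$. Hence
\[
\av{\mu|F+\nabla w|^2}-W^0(F)=\av{\mu(|\nabla w|^2-2\lambda^{-2}\det\nabla w)}.
\]
Take $FX+w=F\Phi_s(X)$, where $\Phi_s$ is the flow with stream function $f(y)\cos kx$, with $f$ smooth and $1$-periodic and $k\in2\pi\mathbb N$. The right side becomes $s^2Q(f)/(2\lambda^2)+O(s^3)$, where
\[
Q(f):=\av{\mu\big(\gamma f''^2+(1+\gamma)k^2f'^2+k^4f^2\big)}+2k^2(\mu_1-\mu_2)\big[ff'\big]_{-\theta_1/2}^{\theta_1/2}.
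\]
By density it is enough to find $k$ and a periodic $f\in H^2_{\rm loc}$ with $Q(f)<0$.

\medskip\noindent{\sf Step 1 -- Small $\gamma$.}
The $H^1$ norm does not control the derivative at a point. So there is $\chi\in C^\infty_c(\R)$ with $\int(2\chi'^2+\chi^2)+\chi(0)\chi'(0)<0$. Periodize $f(y):=\chi(k(y-\theta_1/2))$, with $k$ large. Since $2(\mu_1-\mu_2)\ge\mu_1$,
\[
Q(f)\le\mu_1k^3\Big(\int(\gamma\chi''^2+2\chi'^2+\chi^2)+\chi(0)\chi'(0)\Big).
\]
This is negative if $\gamma\le\gamma_0$, for a universal $\gamma_0>0$.

\medskip\noindent{\sf Step 2 -- The case $\gamma>\gamma_0$.}
We have $\gamma\le\theta_2K\le\kappa_*/\theta_1^3$. If $8\kappa_*\le\gamma_0$, this forces $\theta_1<1/2$. Then $\theta_1^3K\le2\kappa_*$ and $\theta_1^3\le\kappa_*$.

Suppose that $k\theta_1\le\gamma_0$, and take $f(y):=1-k^2y^2/(2\gamma)$ for $|y|\le\theta_1/2$. Extend $f$ in a $C^1$ way so that it vanishes at distance $1/k$ from the stiff layer, with $|f^{(j)}|\le ck^j$ for $j\le2$. The soft phase contributes at most $c\mu_2k^3$, and
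\[
Q(f)\le k^4\Big(-\theta_1\mu_1\frac{1-\gamma}\gamma+\frac{2\theta_1\mu_2}\gamma\Big)+c\mu_1\theta_1^3k^6+c\mu_2k^3.
\]
Now $\theta_1\mu_1(1-\gamma)/\gamma=\mu_1^2\mu_2/(\theta_2(\mu_1-\mu_2)^2)\ge\mu_2$. Therefore
\[
Q(f)\le\mu_2k^4\big(-1+c/k+c\kappa_*^{1/3}+c\kappa_*k^2\big).
\]
Fix $k$ large, then $\kappa_*$ small. This ensures both $k\theta_1\le\gamma_0$ and $Q(f)<0$.\qed

\section{The buckled laminate}\label{concl}

\subsection{Convergence of minimizers}

In the setting of Theorem \ref{thm.2d}, prescribe on $\partial\Om$ the trace of an $H^1$ map with unit determinant. Then $\I^\e$ has minimizers, by convexity of the densities and weak continuity of the determinant. They are bounded in $H^1$. By Theorem \ref{thm.2d}, their weak limits minimize $\I^0$ and the minimal energies converge.

The remainder in \eqref{final} also identifies the microstructure.

\begin{theorem}\label{thm.young}
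Let $F=(G|b)\in SL(d)$. Assume that $d=2$ and $\theta_1^3\theta_2K\ge\kappa^*$, or that Theorem \ref{thm.3d} applies and $|F|\le m$. Let $\nu,\hat C$ be associated with the moduli of Lemma \ref{lem.comp}. Let $u_n=FX+w_n$ be any minimizing sequence in \eqref{multi}, with arbitrary periods. Then every weak limit of the probability distributions of $\nabla u_n$ over phase $i$ is carried by the matrices
\[
\Big(H\,\Big|\,\nu_ib+(1-\nu_i)\frac{N(H)}{\det\hat C}\Big)\qquad\mbox{with}\quad H^TH=\hat C,\quad N(H)\cdot b=1,
\]
and gives $H$ the mean $G$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem.comp} and Proposition \ref{prop}, $\av{\mu|\nabla u_n|^2}\to W^0_\mu(F)$. So $D,E\to0$ by \eqref{reduce}, \eqref{final}. The distributions of $(M,M^*)$ over the soft phase have bounded second moments. By \eqref{MM}, any weak limit is carried by $\{M=M^*\in\Ks\}$.

The constraint \eqref{constr} is closed, and it holds in both phases. On the support of the limit, therefore,
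\[
\det M=1+\frac{\nu_1q}{1-\nu_1}=1+\frac{\nu_2q}{1-\nu_2}.
\]
Hence $q=0$ and $\det M=1$. When $d=2$, $\Ks$ consists of conformal matrices, so $M\in SO(d)$ in both dimensions. Undoing the change of unknown gives the stated set. The mean of $\nabla_xu_n$ over each phase is $G$, and it passes to the limit.
\end{proof}

If $\hat C=G^TG$, then $H$ has norm $|G|$ and mean $G$, so $H=G$. Every minimizing sequence then approaches the unbuckled state in measure.

For example, take $d=2$, neo-Hookean phases and $F=\diag(\lambda,1/\lambda)$. The layers remain straight for $\lambda\ge\lambda_c:=\gamma^{1/4}$. For $\lambda<\lambda_c$, the vector $H$ takes the two values
\[
\big(\lambda,\pm\sqrt{\lambda_c^2-\lambda^2}\big)
\]
with equal weights. The layers stay at the stretch $\lambda_c$ and tilt by $\pm\arccos(\lambda/\lambda_c)$. These are the chevrons of \cite{FP1}, and no other distribution of gradients is optimal.

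\subsection{Loss of strong ellipticity}

We keep neo-Hookean phases, under the hypotheses of Theorem \ref{thm.2d} or \ref{thm.3d}. In an incompressible material, the speeds of small plane waves with normal $\mathbf n$ are determined by the second derivatives of the energy along the lines $F+s\,a\otimes\mathbf n$ contained in $SL(d)$. In phase $i$ these equal $2\mu_i$ for unit $a,\mathbf n$. For the homogenized material with $d=2$,
\[
\frac{d^2}{ds^2}\Big|_{s=0}\Wh\big(\diag(\lambda,1/\lambda)+s\,e_2\otimes e_1\big)=2\mu_a\Big(1-\frac\gamma{\lambda^4}\Big)_+.
\]
The true homogenized energy thus loses strong ellipticity on this path exactly at the stretch predicted by the long-wave analysis of \cite{TM,GMT}.

More generally, on the open set where all singular values of $G$ are below $\gamma^{1/(2d)}$ (and $|F|<m$ if $d=3$),
\[
\Wh(F)=\mu_h|Fe_d|^2+d\mu_a\gamma^{1/d}.
\]
There, every plane wave whose normal is parallel to the layers has zero speed. The aether of \cite{BF} blocks one wave, for one volume fraction and under an exact relation between the moduli. The compressed laminate blocks waves in a whole plane of directions when $d=3$, and does so for an open set of positive moduli, volume fractions and loads. These statements concern the equations built on $\Wh$; we do not prove convergence of the nonlinear dynamics.

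It remains open whether the bound $m$ can be removed from Theorem \ref{thm.3d}, and what $\Wh$ is in the regime of Theorem \ref{thm.sharp}.

\end{document}
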